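\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ruu}{\bR^{1|1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\tic}{\tilde{c}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Parallel Transport of Superconnections: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Dumitrescu's theorem that a connection and an odd endomorphism valued form define a parallel transport along superpaths, from which both can be recovered. A single operator identity reduces the construction to classical parallel transport. We also amend the defining equation, whose original form is not compatible with gluing.
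\end{abstract}

\maketitle

\section{Introduction}

Parallel transport makes a vector bundle with connection into a one-dimensional field theory over its base. In the program of Stolz and Teichner \cite{ST1,ST2}, analogous examples in dimension $1|1$ come from Quillen's superconnections \cite{Q}. They rest on the main theorem of Dumitrescu \cite[Theorem 4.3]{D1}. Take a grading preserving connection $\nabla$ on a $\bZ/2$-graded bundle $E$ over a manifold $M$, and an odd $\End E$-valued form $A$. The theorem attaches to them a transport along superpaths which is smooth, natural and compatible with gluing. This transport determines the pair $(\nabla,A)$, and it tends to the transport of $\nabla$ in an inverse adiabatic limit.

Our proof runs as follows. Parallel sections solve an equation $L\psi=0$, where $L$ obeys the Leibniz rule for the odd vector field $D=\partial_\eta+\eta\partial_u$ on $\ruu$. Therefore
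\[ L\eta+\eta L=1, \]
and $L^2$ is an ordinary covariant derivative in the $u$-direction. The map $\phi\mapsto L(\eta\phi)$ turns classical parallel sections for $L^2$ into solutions, and the same identity gives uniqueness. Gluing follows from uniqueness, and the limit from smoothness in a parameter. The whole pair is read off from one derivative along an explicit curve. We use no flows on supermanifolds, no mapping spaces, no compactness, and no separate reconstruction of $\nabla$. The only analytic input is the theory of linear ordinary differential equations.

We prove all the assertions of the theorem for all pairs, but to do so we must amend the equation of \cite{D1}. There $A$ is evaluated on the odd velocity $\partial_\eta c$ of a superpath $c$. As $\partial_\eta$ is not invariant under odd translations, the resulting transport violates the gluing law; Section \ref{example} gives an example. We use $Dc$ instead. With this change alone the equation would see only $\nabla-A$. So, in order to distinguish arbitrary pairs, we add one term built from the $1$-form component of $A$. That term vanishes for the pair associated with a superconnection. For the unamended equation, our argument proves all the other assertions of the theorem (Remark \ref{original}).

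The framework is that of \cite{D1}. The addendum \cite{D2} proposes a second equation, independent of how a superconnection is split, and refers to \cite{D1} for existence and gluing. Reducing an odd equation to its square is a familiar idea. It underlies the integration of odd vector fields (see \cite{MS} and \cite[Section 2.6]{D1}) and the formula $e^{-tA^2+\theta A}$ of \cite{ST1}, and it is carried out in components in \cite{D1,D3}. Proposition \ref{solve} is a coordinate-free form of it. Substituting $Dc$ for $dx$ is the customary way to write supersymmetric couplings in physics; see for instance \cite{KL}. Superconnections are recovered from nearly constant superpaths in \cite{D1,D2} and by Berwick-Evans \cite[Proposition 6.20]{BE}. Our test curve is a variant of theirs.

\section{Conventions on supermanifolds}

We follow \cite{DM}, including the sign rule. The underlying space of a supermanifold $S$ is $|S|$, and the parity of $f$ is $p(f)$. Pull-back along a map $F$ is written $F^\sharp$ for functions and $F^*$ for sections. Super vector bundles are locally free sheaves of graded modules of finite rank, and smooth bundle maps are even module maps.

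\subsection{The super Lie group $\ruu$}
We use coordinates $(u,\eta)$ and the product
\[ (u,\eta)(t,\theta)=(u+t+\eta\theta,\ \eta+\theta). \]
The vector field $D=\partial_\eta+\eta\partial_u$ satisfies $D^2=\partial_u$. We also regard it as a vector field on $S\times\ruu$. An $S$-point $(t,\theta)$ of $\ruu$ defines a section $i_{t,\theta}:S\to S\times\ruu$ and a right translation $R_{t,\theta}$ of $S\times\ruu$. We write $\psi(t,\theta)$ for $i_{t,\theta}^*\psi$.

If $F$ is a translation $R_{t,\theta}$, or a base change $\varphi\times1$ with $\varphi:S'\to S$, then
\begin{equation}\label{inv}
D\circ F^\sharp=F^\sharp\circ D.
\end{equation}
It suffices to check this on coordinates. The only cases that need a computation are $D(u+t+\eta\theta)=\eta+\theta$ and $D(\eta+\theta)=1$.

\subsection{Superpaths}\label{paths}
A \emph{supercurve} in $M$ is a map $c:S\times\ruu\to M$. Let $(t,\theta)$ be an $S$-point of $\ruu_+$, the open part $u>0$ of $\ruu$. A \emph{superpath} $c:I_{t,\theta}\to M$ is a supercurve, taken up to agreement on a neighborhood of
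\[ |I_{t,\theta}|=\{(s,u)\in|S|\times\bR:\ 0\le u\le t(s)\}. \]
Its endpoints are $c_{0,0}=c\circ i_{0,0}$ and $c_{t,\theta}=c\circ i_{t,\theta}$.

Suppose that $c':I_{t',\theta'}\to M$ agrees with $c\circ R_{t,\theta}$ near $S\times(0,0)$. Then $c$ and $c'\circ R_{t,\theta}^{-1}$ agree near the graph of $t$. They patch to a supercurve $g$, equal to the first below the graph and to the second above it. The \emph{glued superpath} $c'\cdot c$ is $g$ on $I_{t'+t+\theta'\theta,\,\theta'+\theta}$. Note that $g$ represents $c$ on $I_{t,\theta}$, and that $g\circ R_{t,\theta}$ represents $c'$ on $I_{t',\theta'}$.

\section{Half-order equations and their solutions}

Call an open set $W\subset|S|\times\bR$ a \emph{strip} if it meets every line $\{s\}\times\bR$ in an interval containing $0$. We need the following classical fact, which is existence, uniqueness and smooth dependence on parameters for linear ordinary differential equations \cite[Chapters IV and V]{H}.

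\begin{quote}
Let $S$ be an ordinary manifold, and let $K$ be a covariant derivative along $\partial_u$ on a vector bundle over a strip. Then every smooth section over $u=0$ extends uniquely to a smooth section annihilated by $K$.
\end{quote}

Now let $S$ be a supermanifold and $V$ a super vector bundle over $S\times\ruu$. A \emph{$D$-derivation} of $V$ is an odd operator $L$ on its sheaf of sections such that
\[ L(f\psi)=(Df)\psi+(-1)^{p(f)}f\,L\psi . \]

\begin{prop}\label{solve}
Let $L$ be a $D$-derivation of $V$ and $W$ a strip. For each section $v$ of $i_{0,0}^*V$ there is exactly one section $\psi$ of $V$ over $W$ with $L\psi=0$ and $\psi(0,0)=v$.
\end{prop}

\begin{proof}
The Leibniz rule gives
\begin{equation}\label{key}
L(\eta\psi)+\eta L\psi=\psi,\qquad L^2(f\psi)=(\partial_uf)\psi+fL^2\psi .
\end{equation}
In particular $L^2$ commutes with $\eta$.

Unique local solutions patch, so we may take $S$ to be a small open subset of $\bR^{m|q}$. The functions on $S\times\ruu$ then form a free module of rank $2^{q+1}$ over the ordinary smooth functions on $|S|\times\bR$. Hence the sections of $V$ are those of an ordinary vector bundle, on which $L^2$ is a covariant derivative along $\partial_u$. By the classical fact, each section of $V$ over the slice $\{u=0\}=S\times\bR^{0|1}$ extends uniquely to a section over $W$ annihilated by $L^2$.

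\emph{Existence.} Extend $v$ to the slice in any way, and then to a section $\phi$ with $L^2\phi=0$. Put
\[ \psi=L(\eta\phi)=\phi-\eta L\phi . \]
Then $L\psi=\eta L^2\phi=0$ and $\psi(0,0)=v$.

\emph{Uniqueness.} Let $L\psi=0$ and $\psi(0,0)=0$. On the slice $\psi$ is a multiple of $\eta$, so $\eta\psi$ vanishes there. Also $L^2(\eta\psi)=\eta L^2\psi=0$. Hence $\eta\psi=0$ on $W$, and $\psi=L(\eta\psi)+\eta L\psi=0$.
\end{proof}

\section{Superconnections and parallel transport}

\subsection{Preliminaries}
Let $E$ be a $\bZ/2$-graded vector bundle over a manifold $M$, with a grading preserving connection $\nabla$. Let $A\in\Omega^*(M,\End E)^{odd}$, and denote its $k$-form component by $A_k$.

The functions on $\Pi TM$ are the differential forms on $M$. We lift a supercurve $c$ in $M$ to a supercurve $\tic$ in $\Pi TM$ by setting, in local coordinates,
\[ \tic^\sharp x^i=c^\sharp x^i,\qquad \tic^\sharp(dx^i)=D(c^\sharp x^i). \]
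By the chain rule this is independent of the coordinates. An odd $\End E$-valued form $\omega$ thus gives an odd endomorphism $\tic^*\omega$ of $c^*E$. If $\nabla=d+a$ in a local frame, with $a=\sum dx^i\,a_i$, the pull-back connection is
\begin{equation}\label{local}
(c^*\nabla)_X=X+\sum X(c^\sharp x^i)\,c^\sharp a_i,
\qquad\text{so}\qquad (c^*\nabla)_D=D+\tic^*a .
\end{equation}
We use the same symbol for the induced connection on $\End(c^*E)$. Define
\begin{equation}\label{op}
B_c=\tic^*A+(c^*\nabla)_{\partial_u}(\tic^*A_1),\qquad L_c=(c^*\nabla)_D-B_c .
\end{equation}
Here $B_c$ is an odd endomorphism of $c^*E$, linear in $A$, and so $L_c$ is a $D$-derivation. A section $\psi$ of $c^*E$ is \emph{parallel} if $L_c\psi=0$. The second summand of $B_c$ is needed only in Section \ref{recover}, to tell $A_1$ apart from $\nabla$.

\begin{lem}\label{pull}
Let $F$ be a translation or a base change. If $\psi$ is parallel along $c$, then $F^*\psi$ is parallel along $c\circ F$.
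\end{lem}

\begin{proof}
By \eqref{inv}, $F^\sharp$ commutes with $D$ and with $D^2=\partial_u$. So the lift of $c\circ F$ is $\tic\circ F$, and \eqref{local} and \eqref{op} give $L_{c\circ F}F^*=F^*L_c$.
\end{proof}

\subsection{Parallel transport along superpaths}\label{transport}
Let $c:I_{t,\theta}\to M$ be a superpath. By Proposition \ref{solve}, applied with $W=|S|\times\bR$, we may define
\[ SP(c):c_{0,0}^*E\to c_{t,\theta}^*E,\qquad \psi(0,0)\mapsto\psi(t,\theta)\quad\text{for $\psi$ parallel along $c$}. \]
Every neighborhood of $|I_{t,\theta}|$ contains a strip containing $|I_{t,\theta}|$. Uniqueness on such strips shows that $SP(c)$ does not depend on the supercurve representing $c$. We denote this correspondence by $SP(\nabla,A)$. For $A=0$ it is the transport $SP(\nabla)$ of \cite[Section 3.4]{D1}.

The \emph{inverse adiabatic limit} is formed as in \cite[Section 3.5]{D1}: one shrinks the interval and carries along the connection and the odd endomorphism. (In particular, the lift is taken before rescaling.) Explicitly, for $\lambda>0$ the map
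\[ \rho_\lambda(s,u,\eta)=(s,\ u/\lambda,\ \eta/\sqrt\lambda) \]
takes $I_{\lambda t,\sqrt\lambda\theta}$ to $I_{t,\theta}$. Let $SP_\lambda(c):c_{0,0}^*E\to c_{t,\theta}^*E$ be the transport across $I_{\lambda t,\sqrt\lambda\theta}$ defined by the $D$-derivation $(\rho_\lambda^*c^*\nabla)_D-\rho_\lambda^*B_c$. The limit in question is $\lambda\to0$.

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $E$ be a $\bZ/2$-graded vector bundle over any manifold $M$. For every grading preserving connection $\nabla$ and every $A\in\Omega^*(M,\End E)^{odd}$, the correspondence $SP=SP(\nabla,A)$ has the following properties.
\begin{enumerate}
\item (Smoothness and naturality) $SP(c)$ is a smooth bundle map over $S$, and $SP(c\circ(\varphi\times1))=\varphi^*SP(c)$ for every $\varphi:S'\to S$.
\item (Gluing) If $c:I_{t,\theta}\to M$ and $c':I_{t',\theta'}\to M$ satisfy $c'=c\circ R_{t,\theta}$ near $S\times(0,0)$, then
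\[ SP(c'\cdot c)=SP(c')\circ SP(c). \]
\item (Inverse adiabatic limit) As $\lambda\to0$, $SP_\lambda(c)$ converges to $SP(\nabla)(c)$, with all derivatives, uniformly on compact subsets of $|S|$.
\item (Recovery) If $SP(\nabla,A)=SP(\nabla',A')$, then $\nabla=\nabla'$ and $A=A'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $D$ kills the functions on $S$, the parallel sections form a graded $\sO_S$-module. The evaluations at $(0,0)$ and at $(t,\theta)$ are even $\sO_S$-linear maps. The first is bijective over each open subset of $S$, by Proposition \ref{solve}. So $SP(c)$ is a smooth bundle map. Naturality is Lemma \ref{pull} for $F=\varphi\times1$.

(2) Let $g$ be the supercurve of Section \ref{paths}, and let $\psi$ be parallel along $g$. By Lemma \ref{pull}, $R_{t,\theta}^*\psi$ is parallel along $g\circ R_{t,\theta}$. Therefore
\[ \psi(0,0)\ \overset{SP(c)}{\longmapsto}\ \psi(t,\theta)\ \overset{SP(c')}{\longmapsto}\ \psi\big((t',\theta')(t,\theta)\big), \]
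and the last term is $SP(c'\cdot c)\,\psi(0,0)$.

(3) We have $D\circ\rho_\lambda^\sharp=\lambda^{-1/2}\rho_\lambda^\sharp\circ D$. So $\rho_\lambda^*\psi$ solves the rescaled equation exactly when
\[ (c^*\nabla)_D\psi-\sqrt\lambda\,B_c\psi=0 . \]
In other words, $SP_\lambda(c)=SP(\nabla,\sqrt\lambda A)(c)$. Now apply Proposition \ref{solve} to $(c^*\nabla)_D-\varepsilon B_c$ over the parameter space $S\times\bR$, where $\varepsilon$ is the new coordinate. It shows that $SP(\nabla,\varepsilon A)(c)$ is smooth jointly on $S\times\bR$. Its value at $\varepsilon=0$ is $SP(\nabla)(c)$.

Property (4) is proved in Section \ref{recover}.
\end{proof}

\begin{cor}
A superconnection $\A=\sum\A_k$ on $E$ defines a parallel transport $SP(\A_1,A)$, where $A=\sum_{k\ne1}\A_k$. It has properties (1)--(3) and determines $\A$. Its parallel sections are the solutions of
\[ (c^*\A_1)_D\psi=(\tic^*A)\psi . \]
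\end{cor}

\subsection{Recovering the pair}\label{recover}
First observe that $SP$ determines the parallel section $\psi$ with given initial value $v$ on the region $u\ge0$. Indeed, change the base to $S\times\ruu_+$, and take the projection to $\ruu_+$ as the endpoint $(t,\theta)$. By Lemma \ref{pull}, the transport of $v$ is then the restriction of $\psi$ to $S\times\ruu_+$. By continuity, $SP$ determines all derivatives of $\psi$ at $(0,0)$ in any local frame.

Fix $x_0\in M$. Near $x_0$ choose coordinates $x^1,\dots,x^n$ and a frame of $E$, and write $\nabla=d+a$. Let $S=\bR^{0|2n}$, with odd coordinates $\xi^i,\zeta^i$, and consider the supercurve
\[ c^\sharp x^i=x_0^i+\eta(\xi^i+u\zeta^i). \]
It satisfies $\tic^\sharp(dx^i)=\xi^i+u\zeta^i$ and $\partial_u(c^\sharp x^i)=\eta\zeta^i$. For a form $\omega$, let $\omega(\xi)$ be its value at $x_0$ with each $dx^i$ replaced by $\xi^i$, and define $\omega(\zeta)$ likewise. Modulo $\eta$ we have
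\[ \tic^*\omega=\omega(\xi+u\zeta),\qquad (c^*\nabla)_{\partial_u}=\partial_u . \]
Hence the equation $L_c\psi=0$, evaluated at $(0,0)$, reads
\begin{equation}\label{test}
(D\psi)(0,0)=\big(A(\xi)-a(\xi)+A_1(\zeta)\big)v,\qquad v\in E_{x_0}.
\end{equation}
The left side is determined by $SP$, and the monomials in $\xi,\zeta$ are linearly independent. The terms containing $\zeta$ give $A_1$ at $x_0$. The other terms give $A_1-a$, hence $a$, and all $A_k$ with $k\ne1$. Since $x_0$ is arbitrary, this proves (4) and completes the proof of Theorem \ref{main}. \qed

\subsection{An example}\label{example}
We end by showing why the equation had to be amended. Nothing here is used in the proof above.

Let $\check c$ denote the lift of \cite[Section 4.1]{D1}. If $c^\sharp f=f_0+\eta f_1$, that lift sends $df$ to $f_1$. Thus $\check c^\sharp(df)=\partial_\eta(c^\sharp f)$, and the equation used in \cite{D1} is
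\begin{equation}\label{old}
(c^*\nabla)_D\psi=(\check c^*A)\psi .
\end{equation}

Take $M=\bR^2$, the trivial bundle of rank $1|1$, $\nabla=d$ and $A=dx\,dy\otimes N$, where $N\neq0$ is a constant odd endomorphism. Let $S=\bR^{0|3}$, with coordinates $\sigma,\theta,\theta'$, and put
\begin{align*}
c&=(u,\ \eta\sigma) &&\text{on } I_{1,\theta},\\
c'=c\circ R_{1,\theta}&=(u+1+\eta\theta,\ (\eta+\theta)\sigma) &&\text{on } I_{1,\theta'} .
\end{align*}
Both $c$ and $c'\cdot c$ are represented by the supercurve $(u,\eta\sigma)$, for which $\check c^*A=0$. So \eqref{old} gives the identity along both. Along $c'$, however, \eqref{old} is $D\psi=\theta\sigma N\psi$, with solution $\psi=(1+\eta\theta\sigma N)v$. The transport along $c'$ is therefore $1+\theta'\theta\sigma N\ne1$. Thus \eqref{old} violates the gluing law, even when $A_1=0$.

\begin{rem}\label{original}
The rest of Theorem \ref{main} does hold for \eqref{old}. Replace $B_c$ by $\check c^*A$. Since $\partial_\eta$ commutes with base changes and with the translations $R_{t,0}$, the proofs of (1) and (3) are unchanged, and so is the proof of (2) when $\theta=0$.

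For (4), the two lifts agree at $\eta=0$, so \eqref{test} holds without its last term. This recovers $A-a$, and in particular $A_0$. Along an ordinary path $c=\gamma(u)$ the operator is $L=D+\eta\,a(\dot\gamma)-A_0$. Evaluating $L^2\psi=0$ at $(0,0)$ gives
\[ (\partial_u\psi)(0,0)=-\big(a(\dot\gamma(0))+A_0^2\big)v . \]
This recovers $a$, and then $A$.
\end{rem}

\end{document}
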